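# Flow energy and the collapse threshold of nonlinear gauge-coupled quantum fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a vorticity balance that remains valid in the presence of vortices, we obtain explicit lower bounds on the kinetic energy of a quantum fluid with a density-dependent gauge potential $\mathbf A(\rho)$, in dimensions $d=2,3$. For potentials with power-law growth, including all vector polynomials, matching trial states then determine exactly which attractive interactions cause collapse. If $\mathbf A$ grows as $\rho^{\gamma_1}$ along its leading direction and as $\rho^{\gamma_2}$ across it, an interaction energy per particle $-\rho^q$ is critical at

$$q_c=\max\left\{\frac2d,\ \frac{2[1+(d-1)\gamma_1]}{2d-1},\ \frac{1+(d-1)\gamma_1+\gamma_2}{d}\right\}.$$

The fluid is stable at every particle number for $q<q_c$, collapses at every particle number for $q>q_c$, and has a finite critical number for $q=q_c$. For the optically addressed superfluid, where $\mathbf A=\mathbf a\rho$, the critical exponent rises from $1$ to $4/3$ in the plane and from $2/3$ to $6/5$ in space, so that no contact attraction causes collapse. At the planar binding threshold we find the exact leading energy and show that the flow is that of a phase dipole.

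## I. INTRODUCTION

In quantum mechanics, confinement costs kinetic energy, and a system is stable when this cost outgrows the energy gained by attraction. For a Bose condensate of density $\rho$, the cost per particle scales as $\rho^{2/d}$. A contact attraction matches it in two dimensions and exceeds it in three, which is the origin of collapse [1]. A magnetic field can only add to the cost, but a fixed field becomes negligible as the cloud shrinks. A field generated by the cloud itself need not.

Fields of this kind are available for neutral atoms. Collisions in an optically dressed gas produce a vector potential proportional to the density [2], and density-dependent potentials have been realised in lattices [3] and in the continuum [4,5]. In one dimension, the potential can be moved into the phase, which leaves a current nonlinearity and chiral solitons [2,6]. In higher dimensions, density gradients generate a magnetic field, and vortices may enter the ground state [7]. Buggy, Phillips and Öhberg [8] developed the hydrodynamics for an arbitrary $\mathbf A(\rho)$. They showed that the pressure depends on the flow, and found numerically that the ground state around an impurity carries a dipolar flow. The gauge and Galilean properties of these equations were established in Ref. [9].

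Two further works bear on stability. Edmonds and Öhberg [10] studied droplets in the same model, with and without beyond-meanfield corrections. Their two- and three-dimensional analysis is for homogeneous states, in which the term $a^2\rho^3$ acts as a three-body repulsion. For a finite cloud this does not give a lower bound on the energy, since a phase gradient can cancel the term throughout the bulk. Ataei, Lundholm and Nguyen [11] treated the planar Chern–Simons fluid, whose magnetic *field* is proportional to $\rho$. There the self-generated field raises the critical coupling, but leaves the critical exponent unchanged.

In this paper, we determine how much energy the flow identified in Ref. [8] must cost, whatever phase and vortex configuration the fluid adopts. There are two parts. In section II, we derive lower bounds for general $\mathbf A(\rho)$ and show that their exponents are optimal, which gives the collapse criterion. To our knowledge, neither the bounds nor the criterion have appeared before. In section III, we apply them to the superfluid of Ref. [2] and derive its flow dipole at the planar binding threshold.

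## II. GENERAL FORMALISM FOR THE FLOW ENERGY

### A. Vorticity balance

Let $d=2$ or $3$, and set $\hbar=2m=1$. The meanfield energy of Ref. [8] is

$$E[\psi]=K+\int\rho\,[\eta(\rho)+V],\qquad K=\int|(\nabla-i\mathbf A(\rho))\psi|^2, \tag{1}$$

where $\rho=|\psi|^2$ and $N=\int\rho$. We assume that $\mathbf A$ and $\eta$ are continuous on $[0,\infty)$, that $\eta$ is bounded above, and that $V$ is bounded. Let $E_0(N)$ be the infimum of $E$ over bounded $\psi\in H^1(\mathbb R^d)$ with particle number $N$. We call the fluid *stable* if $E_0(N)>-\infty$, and say that it *collapses* otherwise.

It suffices to prove our inequalities for smooth $\psi$ of compact support. Cutting off and mollifying a bounded $H^1$ field gives uniformly bounded approximants that converge in $H^1$, and the inequalities pass to the limit.

Write $f=|\psi|$. Where $\rho>0$, we have locally $\psi=fe^{i\theta}$, and we define

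$$\mathbf p=\nabla\theta-\mathbf A,\qquad \mathbf w=f\,\mathbf p .$$

Thus $\mathbf p=m\mathbf v$, with $\mathbf v$ the mechanical flow. We set $\mathbf w=0$ where $\rho=0$. The kinetic energy splits into a quantum part and a flow part,

$$K=K_Q+K_F,\qquad K_Q=\int|\nabla f|^2,\qquad K_F=\int|\mathbf w|^2 .$$

Let the weight $\chi$ be either $\chi(\rho)=\rho$ or a smooth function of compact support in $(0,\infty)$, and put

$$\mathbf G_\chi(\rho)=\chi(\rho)\mathbf A(\rho)-\int_0^\rho\chi'(s)\mathbf A(s)\,ds .$$

For differentiable $\mathbf A$, this equals $\int_0^\rho\chi\mathbf A'\,ds$. With $\chi=\rho$, the flow-dependent pressure of Ref. [8] is $-\rho\,\mathbf v\cdot\mathbf G_\chi'$. Now consider

$$\mathbf Y_\chi=\chi\,\mathbf p+\mathbf G_\chi=\frac{\chi(\rho)}{\rho}\,\mathrm{Im}(\psi^*\nabla\psi)-\int_0^\rho\chi'\mathbf A\,ds .$$

The second form shows that $\mathbf Y_\chi$ is $C^1$ everywhere, vortex cores included. Where $\rho>0$, its curl is $\chi'\nabla\rho\wedge(\nabla\theta-\mathbf A)$. On the zero set of $\psi$, both $\nabla\psi$ and the curl vanish almost everywhere. Hence

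$$\operatorname{curl}\mathbf Y_\chi=2\chi'(\rho)\,\nabla f\wedge\mathbf w\qquad\text{almost everywhere}. \tag{2}$$

Here $\wedge$ is the cross product, a scalar when $d=2$. For $\chi=\rho$, Eq. (2) is the identity underlying Bogomolny's bound [12]. We shall use it by integrating along lines.

Write $\mathbf r=(x,\mathbf y)$, with $\mathbf y\in\mathbb R^{d-1}$. For any compactly supported $C^1$ field $\mathbf Y$, the line integral $F(\mathbf y)=\int Y_1\,dx$ satisfies $\partial_jF=\int(\partial_jY_1-\partial_1Y_j)\,dx$. Therefore

$$\|\nabla F\|_1\le\|\operatorname{curl}\mathbf Y\|_1 . \tag{3}$$

We also require the following standard inequalities:

$$\|F\|_{L^\infty(\mathbb R)}\le\tfrac12\|F'\|_1,\qquad \|F\|_{L^2(\mathbb R^2)}\le(4\pi)^{-1/2}\|\nabla F\|_1, \tag{4}$$

$$\int_{\mathbb R}f^6\le\frac4{\pi^2}\Big(\int_{\mathbb R}f^2\Big)^2\int_{\mathbb R}f'^2, \tag{5}$$

$$\int\rho^3\le S_dN^{3-d}K_Q^{\,d},\qquad \int\rho^{1+2/d}\le CN^{2/d}K_Q . \tag{6}$$

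For these, see Refs. [13], [14] and [1,15], respectively. One may take $S_3=16/(27\pi^4)$ and $S_2=9/(4\pi^2)$, the latter by applying Eq. (4) to $f^3$ and $f^2$. Below, $c$ and $C$ denote positive constants that depend only on $d$ and $\mathbf A$.

### B. Flow energy of a localised fluid

Choose any direction as the $x$ axis, and let

$$\Gamma(\rho)=A_1(\rho)-\frac1\rho\int_0^\rho A_1(s)\,ds .$$

Our only assumption in this subsection is that $\Gamma\ge-b$ for some $b\ge0$. It holds with $b=0$ if $A_1$ is nondecreasing. With $\sigma=1/(2d-1)$, we shall estimate

$$I=\int\big[\rho(\Gamma+b)\big]^{1-\sigma}\rho^{3\sigma}.$$

Take $\chi=\rho$, so that the first component of $\mathbf Y_\chi$ is $fw_1+\rho\Gamma$, and let $F$ be its line integral. Equations (2)–(4) give

$$\|F\|_\infty\le\sqrt{K_QK_F}\quad(d=2),\qquad \|F\|_2\le\sqrt{K_QK_F/\pi}\quad(d=3). \tag{7}$$

On each line we have

$$\int\rho(\Gamma+b)\,dx\le|F|+Z,\qquad Z(\mathbf y)=\int(f|\mathbf w|+b\rho)\,dx,$$

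and $\int Z\,d\mathbf y\le\sqrt N(\sqrt{K_F}+b\sqrt N)$. Put $M(\mathbf y)=\int\rho^3dx$. Hölder's inequality in $x$ yields

$$I\le\int|F|^{1-\sigma}M^\sigma\,d\mathbf y+\int Z^{1-\sigma}M^\sigma\,d\mathbf y .$$

In the first term we use Eq. (5), in the form $M\le(4/\pi^2)n^2T$, where $n=\int\rho\,dx$ and $T=\int(\partial_xf)^2dx$. Hölder's inequality in $\mathbf y$ then bounds this term by

$$(4/\pi^2)^\sigma\,\|F\|_r^{1-\sigma}N^{2\sigma}K_Q^\sigma,\qquad r=\frac{1-\sigma}{1-3\sigma}.$$

The exponent $r$ equals $\infty$ for $d=2$ and $2$ for $d=3$, so Eq. (7) applies. The second term is at most $(\int Z)^{1-\sigma}(\int\rho^3)^\sigma$, which we estimate by Eq. (6). Both terms carry the same powers of $N$ and $K_Q$, and we arrive at

$$\boxed{\ \int\rho\,\big[\rho\,(\Gamma+b)^{d-1}\big]^{2\sigma}\le C_d\,N^{2\sigma}\big(\sqrt{K_F}+b\sqrt N\big)^{1-\sigma}K_Q^{\,d\sigma}\ } \tag{8}$$

with

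$$C_2=\Big(\frac4{\pi^2}\Big)^{1/3}+S_2^{1/3}<1.36,\qquad C_3=\Big(\frac4{\pi^4}\Big)^{1/5}+S_3^{1/5}<0.89 .$$

These constants do not depend on $\mathbf A$. In particular, if $A_1$ is strictly increasing, then Eq. (8) with $b=0$ gives a positive lower bound on $K_F$ in terms of the density alone. No localised state is at rest, however its phase and vortices are arranged.

### C. Gauge potentials whose direction turns with density

Equation (8) involves a single component of $\mathbf A$. If the direction of $\mathbf A$ changes with density, there is a further cost. To describe it, we assume from now on that in some orthonormal frame there are exponents $\gamma_1>\gamma_2\ge0$, or else $\gamma_1=\gamma_2=0$, such that:

**(H)** As $\rho\to\infty$, $A_1=O(\rho^{\gamma_1})$ and the transverse part is $\mathbf A_\perp=O(\rho^{\gamma_2})$. For each $i\in\{1,2\}$ with $\gamma_i>0$, the component $A_i$ is $C^1$ at large $\rho$, and $\rho^{1-\gamma_i}A_i'$ has a finite positive limit.

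Every bounded potential satisfies (H). So does every finite sum of positive powers of $\rho$ with vector coefficients. For such a sum, $\gamma_1$ is the leading exponent, and $\gamma_2$ is the largest exponent whose coefficient is not parallel to the leading one, or zero if there is none. Define

$$q_1=\frac2d,\qquad q_2=\frac{2[1+(d-1)\gamma_1]}{2d-1},\qquad q_3=\frac{1+(d-1)\gamma_1+\gamma_2}{d}. \tag{9}$$

In this subsection we take $\gamma_2>0$ and bound $\int\rho^{1+q_3}$.

We begin with an estimate for two smooth, compactly supported fields $\mathbf U$ and $\mathbf W$ with $U_1,W_1\ge0$. It is an interaction estimate of the kind used for conservation laws and in compensated integrability [16,17]. Let

$$\kappa=\|\operatorname{curl}\mathbf U\|_1+\|\operatorname{curl}\mathbf W\|_1,\qquad \mathcal S=\int(U_1W_2-U_2W_1),$$

and suppose that $|U_2|,|W_2|\le B$.

For $d=2$, put $\varphi=\int_{-\infty}^xU_1\,dx'$ and

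$$h=\partial_y\varphi-U_2=-\int_{-\infty}^x\operatorname{curl}\mathbf U\,dx' .$$

An integration by parts gives

$$\mathcal S=-\int\varphi\operatorname{curl}\mathbf W+\int hW_1 .$$

By Eqs. (3) and (4) and positivity, both $\varphi$ and $\int W_1dx$ lie between $0$ and $\kappa/2$. Also, $\int\sup_x|h|\,dy\le\kappa$. Hence $|\mathcal S|\le\kappa^2$.

For $d=3$, let $\mathcal S(z)$ and $\kappa(z)$ be the corresponding quantities in the plane at height $z$, so that $\int\kappa(z)\,dz\le\kappa$. We have just shown that $|\mathcal S(z)|\le\kappa(z)^2$. Equation (3) also gives

$$|\mathcal S(z)|\le B\iint(U_1+W_1)\,dx\,dy\le B\kappa .$$

We integrate the geometric mean of these two bounds over $z$. In both dimensions, the outcome is

$$|\mathcal S|\le B^{(d-2)/(d-1)}\kappa^{d/(d-1)} . \tag{10}$$

Next we apply Eq. (10) to one range of densities at a time, in the manner of Maz'ya's truncation method [18]. Fix a nonzero smooth function $\chi_0\ge0$ of compact support in $(1,2)$. For $t\ge t_0$, with $t_0$ large and depending only on $\mathbf A$, let

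$$\chi_-(s)=t\chi_0(s/t),\qquad \chi_+(s)=t\chi_0(s/t-2),$$

and write $\mathbf G^\pm=\mathbf G_{\chi_\pm}(\rho)$. Let $\mu(t)$ be the volume of the set $\{\rho>t\}$, and let $K_t$ be the kinetic energy in the shell $\{t<\rho<4t\}$. We may assume $\mu(t)>0$, in which case $K_t>0$. From Eq. (2) and (H), for $i=1,2$,

$$\|\operatorname{curl}\mathbf Y_{\chi_\pm}\|_1\le CK_t,\qquad \|\chi_\pm\mathbf p\|_1\le C\sqrt{t\mu(t)K_t}, \tag{11}$$

$$0\le G_i^\pm\le Ct^{1+\gamma_i}\mathbb 1_{\{\rho>t\}},\qquad \|\nabla G_i^\pm\|_2\le Ct^{\gamma_i}\sqrt{tK_t}. \tag{12}$$

Since $\gamma_1>\gamma_2$, hypothesis (H) also implies

$$A_1'(s')A_2'(s)-A_2'(s')A_1'(s)\ge ct^{\gamma_1+\gamma_2-2}$$

for $s\in(t,2t)$ and $s'\in(3t,4t)$. Multiply by $\chi_+(s')\chi_-(s)$ and integrate both variables up to $\rho$. This gives the pointwise bound

$$G_1^+G_2^--G_2^+G_1^-\ge ct^{2+\gamma_1+\gamma_2}\,\mathbb 1_{\{\rho>4t\}} . \tag{13}$$

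Let $j_\delta\ge0$ be a standard mollifier of radius $\delta=\epsilon\sqrt{t\mu(t)/K_t}$, where $0<\epsilon\le1$. We take $\mathbf U=j_\delta*\mathbf G^+$ and $\mathbf W=j_\delta*\mathbf G^-$. Because $\mathbf G^\pm=\mathbf Y_{\chi_\pm}-\chi_\pm\mathbf p$, Eq. (11) gives

$$\kappa\le CK_t+\frac C\delta\sqrt{t\mu(t)K_t}\le\frac{CK_t}{\epsilon}.$$

By Eq. (12), we may take $B=Ct^{1+\gamma_2}$. The same equation shows that $G_i^\pm$ has $L^2$ norm at most $Ct^{1+\gamma_i}\mu(t)^{1/2}$, and that mollification changes it in $L^2$ by at most

$$\delta\|\nabla G_i^\pm\|_2\le C\epsilon\, t^{1+\gamma_i}\mu(t)^{1/2}.$$

Equations (10) and (13) therefore yield

$$t^{2+\gamma_1+\gamma_2}\big[c\mu(4t)-C\epsilon\mu(t)\big]\le Ct^{(1+\gamma_2)(d-2)/(d-1)}(K_t/\epsilon)^{d/(d-1)} .$$

In terms of $X(t)=t^{1+q_3-1/d}\mu(t)^{1-1/d}$, it follows that

$$X(4t)\le C\epsilon^{1-1/d}X(t)+CK_t/\epsilon .$$

Fix $\epsilon$ so that the coefficient of $X(t)$ is at most $1/2$, and sum over $t_n=4^nt_0$. The shells are disjoint, and only finitely many terms are nonzero. Since $t\mu(t)\le N$, we obtain

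$$\sum_{n\ge0}X(t_n)\le2X(t_0)+CK\le CN^{1-1/d}+CK .$$

Finally,

$$\int_{\{\rho>t_0\}}\rho^{1+q_3}\le C\sum_nt_n^{1+q_3}\mu(t_n)=C\sum_nX(t_n)\,[t_n\mu(t_n)]^{1/d}.$$

The region $\rho\le t_0$ contributes at most $CN$. Hence

$$\boxed{\ \int\rho^{1+q_3}\le C\big(N^{1/d}K+N\big)\ } \tag{14}$$

### D. Collapse criterion

Let $q_c=\max(q_1,q_2,q_3)$. The three exponents are controlled as follows.

- The moment $\int\rho^{1+q_1}$ is bounded by Eq. (6).
- If $\gamma_1>0$, then (H) gives $\Gamma+b\ge c\rho^{\gamma_1}$ for a suitable $b$. Equation (8) then gives $\int\rho^{1+q_2}\le CN^{2\sigma}(K+b^2N)$. If $\gamma_1=0$, then $q_2<q_1$.
- If $\gamma_2>0$, the moment $\int\rho^{1+q_3}$ is bounded by Eq. (14). If $\gamma_2=0$, then $q_3<q_2$.

Since $1/d\le2\sigma\le2/d$, in every case

$$\int\rho^{1+q_c}\le C\big(N^{1/d}+N^{2/d}\big)K+C_N, \tag{15}$$

with $C_N$ independent of $\psi$.

We now construct states that saturate this exponent. Fix a density $t\ge1$ and put $\Lambda_i=t^{\gamma_i}$. Let $h_1(x)$ equal $1$ for $|x|\le\ell$ and fall linearly to zero over a further distance $\xi=\min(\ell,1/\Lambda_2)$. Let $h_2(\mathbf y)$ equal $1$ for $|\mathbf y|\le L$ and fall linearly to zero over $\zeta=\min(L,1/\Lambda_1)$. We take the plate

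$$\psi=\sqrt t\,h_1h_2\,e^{i\theta},\qquad \theta=\int_0^xA_1\big(th_1(x')^2\big)\,dx'+\mathbf A_\perp(t)\cdot\mathbf y . \tag{16}$$

The first term of $\theta$ is the one-dimensional gauge transformation of Ref. [6]. The flow vanishes in the core, where $h_1=h_2=1$. On the faces, where $h_1<1$ and $h_2=1$, its $x$ component still vanishes and $|\mathbf p|\le C\Lambda_2$. On the rim, where $h_2<1$, we have $|\mathbf p|\le C\Lambda_1$. The particle number is comparable to $t\ell L^{d-1}$, so

$$\frac KN\le C\left(\frac1{\ell\xi}+\frac{\Lambda_2^2\xi}{\ell}+\frac1{L\zeta}+\frac{\Lambda_1^2\zeta}{L}\right)\le C\left(\frac1{\ell^2}+\frac{\Lambda_2}\ell+\frac1{L^2}+\frac{\Lambda_1}L\right).$$

Choose $\ell=\tau^{-1/2}+\Lambda_2/\tau$ and $L=\tau^{-1/2}+\Lambda_1/\tau$, so that $K/N\le C\tau$. The particle number is continuous in $\tau$ and ranges over $(0,\infty)$, so $\tau$ can be chosen to give any prescribed $N$. As $\Lambda_2\le\Lambda_1$,

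$$\frac Nt\le C\max\left\{\tau^{-d/2},\ \Lambda_1^{d-1}\tau^{-(2d-1)/2},\ \Lambda_1^{d-1}\Lambda_2\,\tau^{-d}\right\}.$$

Solving for $\tau$ produces the three exponents of Eq. (9), and

$$K/N\le C\big(N^{-1/d}+N^{-2/d}\big)\,t^{q_c}. \tag{17}$$

At least a fraction $2^{-d}$ of the particles lie in the core, at density exactly $t$.

It remains to compare the kinetic energy with the attraction. Let

$$\lambda=\limsup_{\rho\to\infty}\frac{-\eta(\rho)}{\rho^{q_c}}\in[0,\infty].$$

For any $\lambda'>\lambda$, we have $-\eta\le\lambda'\rho^{q_c}+\text{const}$. By Eq. (15), the fluid is stable whenever $C\lambda(N^{1/d}+N^{2/d})<1$.

Conversely, use the plates (16) along a sequence $t\to\infty$ that realises $\lambda>0$. By Eq. (17), their energy tends to $-\infty$ whenever $2^{-d}\lambda>C(N^{-1/d}+N^{-2/d})$. Collapse at one value of $N$ also implies collapse at every larger value, since the excess particles can be placed in a fixed, distant cloud.

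We have thus established our main result.

> **Collapse criterion.** Let $d=2$ or $3$, let $\mathbf A$ be continuous and satisfy (H), let $\eta$ be continuous and bounded above, and let $V$ be bounded.
>
> (i) If $\lambda=0$, the fluid is stable for every $N$.
>
> (ii) If $0<\lambda<\infty$, there is a number $0<N_c<\infty$ such that the fluid is stable for $N<N_c$ and collapses for $N>N_c$.
>
> (iii) If $\lambda=\infty$, the fluid collapses for every $N$.

The stability statements also hold in any trap that is bounded below. Some values of $q_c$ are listed here.

| Gauge potential | $d=2$ | $d=3$ |
|---|---|---|
| bounded, or absent | $1$ | $2/3$ |
| $\mathbf a\rho$ | $4/3$ | $6/5$ |
| $\mathbf a\rho^\gamma$, with $\gamma\ge1/d$ | $2(1+\gamma)/3$ | $2(1+2\gamma)/5$ |
| polynomial of degree $n\ge2$, with $\rho^n$ and $\rho^{n-1}$ coefficients linearly independent | $n$ | $n$ |

A contact attraction has $q=1$. A potential $\mathbf a\rho^\gamma$ therefore stabilises it at all $N$ precisely when $\gamma>1/2$ in the plane and $\gamma>3/4$ in space. Treating $\rho|\mathbf A|^2$ as a repulsion would predict $q_c=2\gamma$, which is too large for every $\gamma>1/d$.

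## III. THE OPTICALLY ADDRESSED SUPERFLUID

### A. Ground-state flow and absence of collapse

For a plane-wave laser field, the model of Refs. [2,8] has $\mathbf A=a\rho\,\hat{\mathbf x}$ and $\eta=g\rho/2$, where we take $a>0$. Here $K$ and $\int\rho^2$ are continuous on $H^1$, so our inequalities hold on all of that space. We have $\Gamma=a\rho/2$ and $q_c=2d\sigma$, and Eq. (8) becomes

$$\Big(\frac a2\Big)^{2d-2}\Big(\int\rho^{1+q_c}\Big)^{2d-1}\le C_d^{2d-1}N^2K_F^{\,d-1}K_Q^{\,d}. \tag{18}$$

Every localised state therefore carries a mechanical flow, for any $g$ and any trap or impurity. A stationary localised state must also have a nontrivial phase. Indeed, stationarity requires $\nabla\cdot(\rho\mathbf p)=0$, and for a constant phase this reads $\partial_x\rho^2=0$, which no normalisable state satisfies. For localised clouds, this proves at all couplings the effect seen numerically in a periodic box in Ref. [8].

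Now take $g<0$ and $V=0$. Maximising the right-hand side of Eq. (18) at fixed $K_Q+K_F$ gives

$$(a/2)^{1-\sigma}\int\rho^{1+q_c}\le c_dN^{2\sigma}K,\qquad c_2=\tfrac34,\quad c_3=\tfrac12 .$$

With the mean density $\bar\rho=N^{-1}\int\rho^2$, Jensen's inequality yields

$$\frac EN\ge\frac{(a/2)^{1-\sigma}}{c_dN^{2\sigma}}\,\bar\rho^{\,q_c}-\frac{|g|}2\bar\rho . \tag{19}$$

Minimising over $\bar\rho$ gives the lower bound in Eq. (20) below.

For an upper bound, let $n(\mathbf y)$ be a Gaussian of mass $N$ and variance $s^2$ in each transverse direction, and take

$$\rho=\frac{n(\mathbf y)}{2\ell}\operatorname{sech}^2\frac x\ell,\qquad \theta=\frac a2\,n(\mathbf y)\tanh\frac x\ell .$$

The flow is purely transverse, and

$$E=\frac N{3\ell^2}-\frac{|g|}{6\ell}\int n^2+\int|\nabla\sqrt n|^2+\frac{a^2}{12}\int n|\nabla n|^2 .$$

Choose $1/\ell=|g|\int n^2/(4N)$. Choose also $s^{-2}=3\sqrt3g^2/(16a^2)$ for $d=2$, and $s^{-2}=3g^2/(16a^2)$ for $d=3$. Evaluating the Gaussian integrals, we find for all $N$ that

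$$-B_d\frac{g^{2d}N^3}{a^{2d-2}}\le E_0(N)\le-b_d\frac{g^{2d}N^3}{a^{2d-2}}+\frac{g^2N}{10a^2}, \tag{20}$$

where

$$B_2=\frac{(9/16)^3}{16},\qquad B_3=\frac{(5/12)^5}{24},\qquad b_2=\frac{\sqrt3}{2048\pi},\qquad b_3=\frac1{65536\pi^2}.$$

The energy is thus finite for every attraction, and of order $-N^3$ at large $N$. Since $E\ge-|g|N\bar\rho/2$, states close to the infimum have a mean density of order at least $N^2$. The meanfield fluid does not saturate at a fixed density, in contrast to the homogeneous estimate.

These bounds also constrain the dynamics. The inequality preceding Eq. (19) bounds $\int\rho^2$ by a constant times $K^{1/q_c}$, with $q_c>1$. Fixed $E$ and $N$ therefore bound $K$. By Eq. (6) they also bound $\int\rho^3$, and hence $\|\nabla\psi\|_2$. Any evolution that conserves $E$ and $N$ remains bounded in $H^1$ for as long as it exists.

### B. Flow dipole at the planar binding threshold

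In this last subsection, we take $d=2$, $g<0$ and $V=0$, and determine the flow exactly in a limit. Let $R$ be the Townes profile, the positive radial decaying solution of $\nabla^2R-R+R^3=0$, and put $N_T=\int R^2$. We use two known facts [1,19,20].

1. For all $f\in H^1$, $\int f^4\le(2/N_T)\int f^2\int|\nabla f|^2$. Equality holds for $R$, which has $\int|\nabla R|^2=N_T$.
2. If $f_n\ge0$, $\int f_n^2=\int|\nabla f_n|^2=N_T$ and $\int f_n^4\to2N_T$, then $f_n\to R$ in $H^1$, up to translations.

For $N\le N_*=N_T/|g|$, the first fact gives $E\ge K_F>0$, so there is no binding. Above $N_*$, the ungauged fluid would collapse. Write

$$\Delta=N/N_*-1>0,\qquad \nu=N/N_T .$$

Consider first the quadratic problem

$$\mathcal D=\min_\vartheta\int R^2\,|\nabla\vartheta-R^2\hat{\mathbf x}|^2, \tag{21}$$

over $\vartheta\in H^1_{\rm loc}$ with $R\nabla\vartheta\in L^2$. The fields $R\nabla\vartheta$ form a closed subspace of $L^2$, because local limits of curl-free fields are curl-free. There is thus a unique minimising field

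$$\boldsymbol\omega_*=R(\nabla\vartheta_*-R^2\hat{\mathbf x}).$$

Moreover $\mathcal D>0$, since $R^2\hat{\mathbf x}$ is not a gradient.

The minimiser depends linearly on the vector $\hat{\mathbf x}$, and covariantly under rotations and reflections. Up to a constant, in polar coordinates $(r,\alpha)$, it is therefore a pure dipole:

$$\vartheta_*=\Theta(r)\cos\alpha,\qquad \frac1r\big(rR^2\Theta'\big)'-\frac{R^2\Theta}{r^2}=(R^4)' . \tag{22}$$

Now write an arbitrary state as $\psi(\mathbf r)=\sqrt\nu\,k\,\phi(k\mathbf r)$, with $k^2=K_Q/N$. Then $\int|\phi|^2=\int|\nabla|\phi||^2=N_T$, and $\phi$ has gauge coupling $\varepsilon=a\nu k$. Denoting its flow field $\mathbf w$ by $\varepsilon\boldsymbol\omega$, we have

$$E=\nu k^2\left[N_T-\frac{1+\Delta}2\int|\phi|^4+\varepsilon^2\|\boldsymbol\omega\|_2^2\right].$$

The first fact, followed by minimisation over $k$, gives

$$E\ge\nu k^2\left[-\Delta N_T+a^2\nu^2k^2\|\boldsymbol\omega\|_2^2\right]\ge-\frac{\Delta^2N_T^2}{4\nu a^2\|\boldsymbol\omega\|_2^2}. \tag{23}$$

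The choice $\phi=Re^{i\varepsilon\vartheta_*}$, with the optimal $k$, attains both equalities with $\|\boldsymbol\omega\|_2^2=\mathcal D$. Hence

$$E_0(N)\le-\frac{\Delta^2N_T^2}{4\nu a^2\mathcal D}<0 . \tag{24}$$

Let $N\downarrow N_*$, and take any states with $E/E_0(N)\to1$. Since $E<0$, we have $\int|\phi|^4>2N_T/(1+\Delta)$. By the second fact, $|\phi|\to R$ in $H^1$ after translations. Equations (23) and (24) give $\limsup\|\boldsymbol\omega\|_2^2\le\mathcal D$.

The balance (2) with $\chi=\rho$ extends to $H^1$ fields, in the sense of distributions, by continuity. Dividing it by $\varepsilon$, we obtain

$$\operatorname{curl}\left(|\phi|\boldsymbol\omega+\tfrac12|\phi|^4\hat{\mathbf x}\right)=2\nabla|\phi|\wedge\boldsymbol\omega .$$

This equation is affine in $\boldsymbol\omega$, and $|\phi|$ converges strongly. Any weak limit $\boldsymbol\omega_\infty$ therefore satisfies it with $R$ in place of $|\phi|$. Since $R$ is smooth and positive, the limiting equation is equivalent to

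$$\operatorname{curl}\left(\boldsymbol\omega_\infty/R+R^2\hat{\mathbf x}\right)=0 .$$

Thus $\boldsymbol\omega_\infty$ is admissible in Eq. (21), and its squared norm is at most $\mathcal D$. It must equal $\boldsymbol\omega_*$. The norms then converge as well, so $\boldsymbol\omega\to\boldsymbol\omega_*$ strongly in $L^2$. Both inequalities in Eq. (23) become asymptotic equalities, and we conclude that

$$\boxed{\ E_0(N)=-\frac{|g|^3(N-N_*)^2}{4\mathcal Da^2}\,[1+o(1)],\qquad k^2=\frac{|g|^3(N-N_*)}{2\mathcal Da^2}\,[1+o(1)]\ } \tag{25}$$

The collapse at the Townes number is therefore replaced by a continuous onset of binding. The cloud has the Townes shape, with a radius of order $a|g|^{-3/2}(N-N_*)^{-1/2}$. Its limiting flow is that of the dipolar phase $\varepsilon\Theta(r)\cos\alpha$, which changes sign with the gauge potential, as in the simulation of Ref. [8]. No assumption on vortices or symmetry has been made.

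## IV. CONCLUSION

A density-dependent gauge potential forces a localised quantum fluid to flow, and the vorticity balance (2) turns this into lower bounds on the kinetic energy. For potentials with power-law growth, the exponents in these bounds are optimal. Stability at high density is decided by the growth of $\mathbf A$ along its leading direction and across it. For the linear potential, a contact attraction never causes collapse, and the planar fluid binds at the Townes number with a dipolar flow.

These statements concern the meanfield functional (1), with no explicit position dependence in $\mathbf A$. In a dressed gas, the linear form of $\mathbf A$ holds only while the collisional energy is small compared with the Rabi energy. If the potential saturates at higher densities, the first row of the table governs the absolute stability of the gas. We have not determined the value of $N_c$ in case (ii), or the optimal constants in Eq. (20), and we have not addressed the well-posedness of the time-dependent equation.
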